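\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Maximum Coverage for Sets of Segments by Merging Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efrat, Indyk and Venkatasubramanian showed that a translation maximizing
the coverage between two sets of axis-parallel segments, $n$ in all, can be
found in time $O(n^3\log^2 n)$. Their algorithm periodically rebuilds a
tree of convex hulls of moving points. We give a short, self-contained
proof of the same bound. Our algorithm evaluates one divide-and-conquer
recurrence by merging sorted lists, and uses no geometric data structure.

The running time is in fact $O(n^2(v+1)\log^2 n)$, where $v$ is the number
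of vertical segments in the translated set. When all segments are
horizontal, the same algorithm runs in time $O(n^2\log n)$.
\end{abstract}

\section{Introduction}

The Hausdorff distance judges a match by its worst point, so it says little
about two patterns that agree only in part. For patterns made of horizontal
and vertical segments, such as two scans of the walls of a building, Efrat,
Indyk and Venkatasubramanian~\cite{EIV} proposed to measure instead the
length of one pattern that lies close to the other. This paper gives a
simpler proof of their main theorem on this \emph{coverage measure}
\cite[Theorem~2.2]{EIV}. Their results on the Hausdorff and Fr\'echet
distances are independent of that theorem and are not treated here.

\subsection{Coverage under translation}

Let $A=A^h\cup A^v$ and $B=B^h\cup B^v$ be sets of closed segments in the
plane, each divided into its horizontal and its vertical members. Let
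$n=|A|+|B|$, and let $\varepsilon\ge0$ be given. Write $U^h$ (resp.\ $U^v$)
for the set of points within $\ell_\infty$ distance $\varepsilon$ of a
segment of $B^h$ (resp.\ $B^v$). The coverage of a translation $t=(x,y)$ is
$\Cov(x,y)=\Cov(t+A,B)=H(x,y)+V(x,y)$, where
\[
 H(x,y)=\sum_{a\in A^h}\mathrm{length}\bigl((t+a)\cap U^h\bigr),\qquad
 V(x,y)=\sum_{a\in A^v}\mathrm{length}\bigl((t+a)\cap U^v\bigr).
\]
The problem is to find a translation of maximum coverage. We work in the
real RAM and make no general position assumption.

The $O(n^3\log^2n)$ algorithm of~\cite{EIV} sweeps the translation plane.
Its main ingredient \cite[Lemma~2.1]{EIV} maintains the maximum of a sum of
segments, some of them moving, by combining a square-root decomposition
with a tree of kinetic convex hulls. The closest later work we know is that
of Abrahamsen et al.~\cite{ABB}, who maximize the area of overlap of two
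orthogonal polygons. They also group the events in batches of square-root
size, and process the batches by extreme-point queries on three-dimensional
convex hulls. Their method can be adapted to coverage, where it even saves
a logarithmic factor (see the remark ending Section~\ref{sec:cov}). Both
approaches need a structure for maximizing linear functions of \emph{two}
real parameters.

\paragraph{Our Results}
We observe that for coverage one of the two parameters can simply be
enumerated. The slope of $V$ in the $y$-direction is an integer between
$-v$ and $v$, where $v=|A^v|$. We therefore solve every subproblem for all
$2v+1$ values of this slope. What remains is to take the maximum of two
convex piecewise linear functions of \emph{one} variable, which is a merge
of two lists. Batches, rebuilding, moving hulls and three-dimensional hulls
all disappear.

In Section~\ref{sec:general} this yields time $O(n^2(v+1)\log^2n)$, and
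hence the theorem of~\cite{EIV}. The proof uses no outside result other
than sorting. Its price is memory: we use $O(n^2(v+1)\log n)$ space. In
Section~\ref{sec:horizontal} we show that the same algorithm takes time
$O(n^2\log n)$ on horizontal segments, a case for which~\cite{EIV} has a
separate algorithm.

Several ingredients are borrowed. Splitting the coverage into $O(n^2)$
piecewise linear contributions follows~\cite{EIV}, and the grid of
candidates and the signed updates have counterparts in~\cite{ABB}. Our
recurrence extends the folklore one for the maximum prefix sum. Evaluating
a block for every possible incoming state is familiar from the parallel
simulation of finite automata~\cite{LF}, and combining convex piecewise
linear functions along a tree is standard in parametric optimization (see,
e.g., \cite{CE}). To our knowledge, the new step is to use the slope as
that state.

\section{Maximizing The Coverage Of A Set Of Segments}\label{sec:cov}

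We write $z_+=\max(z,0)$. The symbol $[P]$ is $1$ if the statement $P$
holds and $0$ otherwise.

\subsection{Horizontal and vertical segments}\label{sec:general}

We start from an explicit formula for the coverage. Its elementary proof is
in Appendix~\ref{app}.

\begin{lemma}\label{lem:terms}
In time $O(n^2)$ we can write $H$ as a sum of $O(n^2)$ terms
$\sigma\,(x-c)_+[y\in J]$, and $V$ as a sum of $O(nv)$ terms
$\sigma\,(y-c)_+[x\in J]$, where $\sigma=\pm1$, $c\in\R$, and $J$ is a
closed bounded interval.

Let $X$ consist of the numbers $c$ in the terms of $H$ and the endpoints of
the intervals $J$ in the terms of $V$. Define $Y$ likewise, with $H$ and
$V$ exchanged. If there is at least one term, then $\Cov$ attains its
maximum at a point of $X\times Y$.
\end{lemma}

\begin{theorem}\label{thm:main}
A translation of maximum coverage can be computed deterministically in time
$O(n^2(v+1)\log^2n)$, and in particular in time $O(n^3\log^2n)$.
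\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:terms}. If there are no terms, every translation is
optimal, so assume there are some.

\medskip\noindent{\bf Coverage as a prefix sum.}
List the elements of $Y$ in increasing order, and call them \emph{probes}.
Among them insert the following \emph{updates}, each a pair $(\ell,r)$ of
functions of $x$.
\begin{itemize}
\item For a term $\sigma(x-c)_+[d\le y\le d']$ of $H$, put the update
  $(\sigma(x-c)_+,\,0)$ in the gap before probe $d$, and its negative in
  the gap after probe $d'$. We call $c$ the \emph{cut} of these updates.
\item For a term $\sigma(y-c)_+[x\in J]$ of $V$, put the update
  $(-\sigma c\,[x\in J],\ \sigma[x\in J])$ in the gap before probe $c$.
  Its \emph{cuts} are the endpoints of $J$.
\end{itemize}
The order within a gap is arbitrary. The resulting list $L$ has $N=O(n^2)$
items and is built by sorting. If $(\ell_y,r_y)$ is the sum of the updates
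preceding probe $y$, then, term by term,
\begin{equation}\label{eq:prefix}
  \Cov(x,y)=\ell_y(x)+y\,r_y(x)\qquad\text{for all }x\in\R.
\end{equation}
The integer $r_y(x)$ is the sum of $\sigma[x\in J]$ over the terms of $V$
with $c\le y$, so it is the right derivative of $V(x,\cdot)$ at $y$.
Sliding a vertical segment a distance $\delta$ along its own line changes
its covered length by at most $\delta$. Hence
\begin{equation}\label{eq:slope}
  |r_y(x)|\le v.
\end{equation}

\medskip\noindent{\bf The recurrence.}
Let $m=2v+1$, and let $\langle k\rangle$ be the integer in $[-v,v]$
congruent to $k$ modulo $m$. A \emph{block} $W$ is a contiguous part of
$L$. Let $(\ell_W,r_W)$ be the sum of its updates, and for a probe $y$ in
$W$ let $(\ell_{W,y},r_{W,y})$ be the sum of those that precede $y$. For
$\rho\in\Z/m\Z$ define
\[
  M_W(x,\rho)=\max_{\text{probes }y\text{ in }W}
  \Bigl(\ell_{W,y}(x)+y\,\bigl\langle\rho+r_{W,y}(x)\bigr\rangle\Bigr),
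\]
with $\max\emptyset=-\infty$. Here $\rho$ stands for the slope accumulated
before $W$. By \eqref{eq:prefix} and \eqref{eq:slope},
\begin{equation}\label{eq:root}
  M_L(x,0)=\max_{y\in Y}\Cov(x,y).
\end{equation}
If $W$ is $W_1$ followed by $W_2$, then separating the probes of $W_1$ from
those of $W_2$ gives
\begin{equation}\label{eq:rec}
  M_W(x,\rho)=\max\Bigl\{M_{W_1}(x,\rho),\ \
     \ell_{W_1}(x)+M_{W_2}\bigl(x,\rho+r_{W_1}(x)\bigr)\Bigr\}.
\end{equation}
The algorithm computes $M_L$ by halving $L$ recursively and
applying~\eqref{eq:rec}.

\medskip\noindent{\bf Storing a block.}
A block $W$ of $s$ items has at most $2s$ cuts. Its \emph{cells} are these
points and the open intervals into which they divide $\R$. On a cell, every
update of $W$ has affine $\ell$ and constant $r$. So on a cell
$M_W(\cdot,\rho)$ is a maximum of affine functions, one for each probe, and
is therefore convex.

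We store the cells from left to right. For each cell we store $\ell_W$,
$r_W$, and, for each $\rho$, the left-to-right list of maximal affine
pieces of $M_W(\cdot,\rho)$ on that cell. Each piece is labelled with a
probe that gives it. (On a one-point cell there is one piece. If $W$ has no
probe, all lists are empty.) Let $P(W)$ be the total number of pieces. A
block of one item has $P(W)\le m$ and is handled in time $O(m)$.

\medskip\noindent{\bf Merging two blocks.}
First merge the cuts of $W_1$ and $W_2$, and subdivide the lists of both
halves according to the cells of $W$. Each cut is new to at most one half,
where it adds at most two pieces for each $\rho$. Thus at most $4ms$ pieces
are added.

Now fix a cell of $W$. On it $\ell_{W_1}$ is affine and $r_{W_1}$ is
constant. For each $\rho$ we evaluate~\eqref{eq:rec} by scanning two lists
together: we add $\ell_{W_1}$ to the pieces of the second, keep whichever
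function is higher, and join adjacent pieces that lie on the same line. The
result is convex, so each line contributes at most one piece to it. Hence
\emph{the result has no more pieces than the two lists together}. Moreover,
$\rho\mapsto\rho+r_{W_1}$ permutes $\Z/m\Z$, so every list is used exactly
once. The pair $(\ell_W,r_W)$ is obtained by addition. Summing over the
cells, the merge takes time $O(P(W_1)+P(W_2)+ms)$, and
\[
  P(W)\le P(W_1)+P(W_2)+4ms .
\]

By induction, $P(W)\le ms\,(1+4\lceil\log_2 s\rceil)$. Each of the
$O(\log N)$ levels of the recursion therefore takes time $O(mN\log N)$, for
a total of $O(mN\log^2N)=O(n^2(v+1)\log^2n)$.

Finally, the one-point cells of $L$ are the elements of $X$. Choose
$x\in X$ maximizing $M_L(x,0)$, and let $y$ be the label of its piece. By
\eqref{eq:root} and Lemma~\ref{lem:terms}, the translation $(x,y)$ is
optimal.
\end{proof}

\subsection{Horizontal segments only}\label{sec:horizontal}

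When $v=0$, a sharper count of the pieces saves a logarithm.

\begin{theorem}
If all segments of $A$ are horizontal, the algorithm above runs in time
$O(n^2\log n)$.
\end{theorem}

\begin{proof}
Now $m=1$, and every update has the form $(\pm(x-c)_+,0)$. Consider a block
$W$ of $s$ items that contains a probe, and let $\Psi(x)$ be the sum of
$(x-c)_+$ over its updates, ignoring their signs. Each $\ell_{W,y}+\Psi$ is
a sum of these same functions with coefficients in $\{0,1,2\}$. It is
therefore convex on all of $\R$, with integer slopes between $0$ and $2s$.
The same then holds for the maximum $M_W(\cdot,0)+\Psi$, which consequently
has at most $2s$ breakpoints.

Since $\Psi$ is affine on each cell, every breakpoint of $M_W(\cdot,0)$
inside a cell is one of these. There are $O(s)$ cells, so $P(W)=O(s)$.
Each level of the recursion now takes time $O(N)$.
\end{proof}

\noindent{\bf Remark:}
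A weighted variant, in which the covered length of each $a\in A$ is
multiplied by a weight $w_a\ge0$, is also mentioned in~\cite{EIV}. This
replaces $\sigma$ by $\pm w_a$. The proof of Theorem~\ref{thm:main} applies
unchanged if the vertical segments have integer weights, with $v$ their
total weight.

For arbitrary real weights the slopes cannot be enumerated, but the method
of~\cite{ABB} can be applied to the list $L$. It needs the following fact,
which rests on three-dimensional convex hulls~\cite{PH} and planar point
location~\cite{K}: one can preprocess $k$ affine functions on $\R^2$ in
time $O(k\log k)$ so that a largest one at a query point is found in time
$O(\log k)$. Divide $L$ into $O(\sqrt N)$ blocks of $O(\sqrt N)$ items. For
each block $W$ and each of its cells, preprocess the functions
$(x,\rho)\mapsto\ell_{W,y}(x)+y(\rho+r_{W,y}(x))$, now with $\rho$ real.
For each $x\in X$, maintain the value $(\ell,r)$ at $x$ of the sum of all
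earlier blocks, query the cell containing $x$ at $(x,r)$, and add $\ell$.
By~\eqref{eq:prefix} this gives the best probe of $W$ for $x$. The cost is
$O(N\log N)$ per block and $O(n^3\log n)$ in all. Neither theorem above
uses this machinery.

\appendix
\section{Proof of Lemma~\ref{lem:terms}}\label{app}

We construct the terms of $H$. Those of $V$ are obtained by exchanging the
axes.

\medskip\noindent{\bf Dividing $U^h$ into rectangles.}
In~\cite{EIV} the linear complexity of $U^h$ is deduced from~\cite{KLPS}.
Here a direct argument suffices. The set $U^h$ is a union of at most $n$
closed rectangles of height $2\varepsilon$. As a vertical line moves from
left to right, its intersection with $U^h$ is a union of closed intervals
of length $2\varepsilon$. We insert and delete these intervals one at a
time, with insertions first at equal abscissae.

An insertion creates at most one new connected component. A deletion
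creates at most two: each new component meets the deleted interval and has
length at least $2\varepsilon$, and an interval of length $2\varepsilon$
cannot meet three disjoint closed intervals that long. For each component
$J$, created at abscissa $u$ and destroyed at $u'$, form the rectangle
$[u,u']\times J$. This gives at most $3n$ rectangles, which partition $U^h$
outside finitely many vertical lines. We find them in time $O(n^2)$ by
sorting the intervals once and recomputing the components in time $O(n)$
after each event.

\medskip\noindent{\bf The terms.}
Finitely many vertical lines contribute no length to a horizontal segment.
So for every $t=(x,y)$, the value $H(x,y)$ is the sum of
$\mathrm{length}((t+a)\cap R)$ over all $a\in A^h$ and all our rectangles
$R$. The part of $[u,u']$ to the left of $z$ has length $(z-u)_+-(z-u')_+$.
Hence, for $a=[p,p']\times\{h\}$ and $R=[u,u']\times J$, the summand is
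\begin{equation}\label{eq:pair}
  \bigl((x+p'-u)_+-(x+p'-u')_+-(x+p-u)_++(x+p-u')_+\bigr)\,[y\in J-h].
\end{equation}
This gives $O(n|A^h|)$ terms of the required form.

\medskip\noindent{\bf The maximum.}
Fix $x$. The function $\Cov(x,\cdot)$ is nonnegative, is affine on each
component of $\R\setminus Y$, and vanishes on the two unbounded components,
since it vanishes for large $|y|$. At a point of $Y$ its value is at least
each of its one-sided limits. Indeed, $V(x,\cdot)$ is continuous, and each
summand~\eqref{eq:pair} of $H(x,\cdot)$ is a nonnegative multiple of the
indicator of a closed interval. Thus any $y$ can be moved to a point of $Y$
without decreasing the coverage. By symmetry, $x$ can then be moved to a
point of $X$. So the maximum over the finite set $X\times Y$ is the maximum
over the plane. \qed

\end{document}
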